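\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\D{\mathbb D}
\def\Sph{\mathcal S}\def\V{\mathcal V}\def\G{\mathcal G}
\def\d{{\rm d}}\def\pd{\partial}\def\Si{\Sigma}\def\si{\sigma}
\def\ep{\epsilon}\def\La{\Lambda}\def\la{\lambda}\def\sm{\setminus}
\def\Re{\mathop{\rm Re}\nolimits}\def\Im{\mathop{\rm Im}\nolimits}
\def\Area{\mathop{\rm Area}}\def\vol{\mathop{\rm vol}}
\begin{document}
\title{Complete ruled special Lagrangian 3-folds in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns special Lagrangian 3-folds (SL 3-folds) in $\C^3$ of the form
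\[
N=\{r\,\phi(\si)+\psi(\si):r\in\R,\ \si\in\Si\},
\]
where $\Si$ is a surface and $\phi$ takes values in the unit sphere $\Sph^5$. We classify these \emph{ruled} 3-folds locally, and also globally when they are complete with Euclidean volume growth. All 3-folds are immersed, and we make no claims about embeddedness.

Our starting point is the work of Joyce \cite{Joy}. He showed that for fixed $\phi$ the condition on $\psi$ is linear, and he found a solution for each holomorphic vector field on $\Si$. He expected that for generic $\phi$ these and Bryant's twisted cones \cite{Bry} generate all local solutions. He also conjectured that his solutions are the only ones approaching the cone on $\phi$ with order $O(r^{-1})$. We set up notation in \S\ref{s2} and recall this work in \S\ref{s3}.

Our first main result, Theorem \ref{local}, solves the linear equation completely. Each solution is given, without integration, by a function $h$ with $\Delta_\Si h=2h$ and a holomorphic quadratic differential $B$. Joyce's solutions are those with $h=0$, and Bryant's are those with $B=0$. Both of Joyce's predictions follow, and the first fails exactly at the zeros of the cubic differential of $\phi$.

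Our second main result, Theorem \ref{global}, is an analogue of the Chern--Osserman theorem on minimal surfaces \cite{ChOs}. A nonsingular ruled SL 3-fold, other than a cylinder, is complete with Euclidean volume growth if and only if $\Si$ is a compact Riemann surface with finitely many punctures, $\phi$ extends over the punctures, and $\psi$ has poles there. Nothing is assumed about the topology of $\Si$. Theorem \ref{moduli} describes the spaces of these 3-folds over a fixed compact link of any genus.

It is then natural to ask whether, in the absence of punctures, $\Si$ must be a torus, as in Joyce's examples. Our third main result, Theorem \ref{genus}, shows that it need not be. There are nonsingular ruled SL 3-folds over compact surfaces of arbitrarily large genus. In these examples $\phi$ has branch points. We do not decide whether such examples exist with $\phi$ an immersion. Theorem \ref{moduli}(b) reduces that question to one about the eigenfunctions on the link.

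\section{Ruled special Lagrangian 3-folds}
\label{s2}

Let $\omega$ be the K\"ahler form on $\C^3$, and let $\times$ be the anti-bilinear, ${\rm SU}(3)$-equivariant cross product with $e_1\times e_2=e_3$. We write $z=s+it$ for a holomorphic coordinate on a Riemann surface.

\begin{dfn}
A \emph{ruled pair} on a connected Riemann surface $\Si$ consists of a nonconstant map $\phi:\Si\to\Sph^5$ and a map $\psi:\Si\to\C^3$ with
\begin{align}
\omega(\phi,\phi_s)&=0,&\phi_t&=\phi\times\phi_s,\label{phi}\\
\omega(\phi,\psi_s)&=0,&\psi_t&\equiv\phi\times\psi_s\mod\R\phi.\label{psi}
\end{align}
We identify $\psi$ with $\psi+c\phi$ for real functions $c$, and write $\V$ for the space of solutions of \eqref{psi}. The associated 3-fold $N$ is $\Si\times\R$ with the map $\Phi(\si,r)=r\phi(\si)+\psi(\si)$. It is \emph{nonsingular} if $\Phi$ is an immersion.
\end{dfn}

By \cite[Th.~5.5]{Joy}, $N$ is special Lagrangian where it is nonsingular. Conversely, that theorem says that a nonplanar ruled SL 3-fold satisfies \eqref{phi} and \eqref{psi} wherever $\phi$ is an immersion, for the conformal structure induced by $\phi$. The next proposition removes this restriction. Call $N$ a \emph{cylinder} if some nonzero constant vector is everywhere tangent to it. The lines of a ruling can always be oriented after passing to a double cover.

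\begin{prop}
A connected nonsingular SL $3$-fold ruled by oriented lines is a cylinder, or comes from a ruled pair.
\end{prop}

\begin{proof}
If $\phi$ is constant on an open set then $N$ is a cylinder, by analyticity. Suppose $\phi=\phi(s)$ has rank one on an open set. An SL plane is determined by two independent vectors in it. The tangent plane contains $\phi$ and $\psi_t$, so it is constant along each line. It therefore contains $\phi_s$, and so depends only on $s$. A minimal submanifold whose Gauss map has rank at most one is planar.

Otherwise $\phi$ is an immersion on a dense open set. There \eqref{psi} shows that the conformal structure is the one induced by $\d\psi$ modulo $\phi$. This is defined on all of $\Si$, since $N$ is nonsingular. The equations extend by continuity.
\end{proof}

Regard $\Sph^5$ as an equator in $\Sph^6\subset\R e_0\oplus\C^3$. The standard almost complex structure on $\Sph^6$ satisfies $J_pv=p\times v+\omega(p,v)e_0$ for $p\in\Sph^5$ and $v\in T_p\Sph^5$. So \eqref{phi} says that $\phi$ is $J$-holomorphic. Taking $\psi\perp\phi$, equation \eqref{psi} becomes $D_t\psi=JD_s\psi$, where $D$ is the Levi-Civita connection on $\phi^*T\Sph^6$. Hence
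\begin{equation}\label{jac}
|\Phi|^2=r^2+|\psi|^2,\qquad \d{\vol}_N=|r\phi_s+D_s\psi|^2\,\d r\,\d s\,\d t.
\end{equation}

In a unitary trivialization $\psi$ solves a linear equation $\psi_{\bar z}=M\psi+M'\bar\psi$ with smooth coefficients. We shall use the \emph{similarity principle} \cite[\S2.3]{McSa}. A nonzero solution on a punctured disc, of at most polynomial growth in $1/|z|$, has the form $z^n\xi$ near $0$. Here $n\in\Z$, $\xi\in W^{1,p}$ for all $p<\infty$, and $\xi(0)\ne0$. Bounded solutions extend smoothly.

\section{Review of previous work}
\label{s3}

The first ruled SL 3-folds were the normal bundles of Harvey and Lawson \cite{HaLa}, later twisted by Borisenko \cite{Bor}. For these $\phi$ lies in a great 2-sphere. Two constructions apply to a general immersion $\phi$.
\begin{itemize}
\item Bryant's \emph{twisted cones} \cite[Ex.~4]{Bry} have $\d\psi=\phi\,{*\d\rho}-\rho\,{*\d\phi}$, where $\Delta_\Si\rho=2\rho$ and $\Delta_\Si$ is the nonnegative Laplacian.
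\item Joyce \cite[Th.~6.1]{Joy} takes $\psi=\d\phi(W)$ for a holomorphic vector field $W$. He adds this to Bryant's solution in \cite[Th.~6.2]{Joy}. Over a torus he obtains a 2-parameter family \cite[Th.~6.3]{Joy}, which he expects to be generically nonsingular. He also suggests using meromorphic vector fields.
\end{itemize}
Lotay \cite{Lot1,Lot2} and Fox \cite{Fox} extended such constructions to the exceptional calibrations, where the relation to $J$-holomorphic curves is also used. Compact links of higher genus were found by Haskins and Kapouleas \cite{HaKa}, and embedded ones by Heller, Pedit and Ouyang \cite{HPO}.

In \S\ref{s5} we need the following theorem of De Lellis, Spadaro and Spolaor \cite{DSS}, in the form given by Doan and Walpuski \cite{DoWa}. For special Legendrian cycles, finiteness of the singular set was first proved by Bellettini and Rivi\`ere \cite{BeRi}.

\begin{thm}\label{reg}
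In a compact almost Hermitian manifold, a closed integral $2$-current with positively oriented $J$-complex tangent planes is a finite sum, with positive integer weights, of simple $J$-holomorphic maps from compact Riemann surfaces.
\end{thm}

\section{The general solution of the linear equation}
\label{s4}

In this section $\phi$ is an immersion, with induced metric $2e^u|\d z|^2$. For a vector field $V$ on $\Si$ write $V\phi=\d\phi(V)$. The standard structure equations are
\begin{gather}
V(V'\phi)=(\nabla_VV')\phi-\langle V,V'\rangle\phi+iA(V,V')\phi,\label{frame}\\
A(\pd_z,\pd_z)=Qe^{-u}\pd_{\bar z},\quad A(\pd_z,\pd_{\bar z})=0,\quad
Q_{\bar z}=0,\quad u_{z\bar z}=|Q|^2e^{-2u}-e^u.\label{gauss}
\end{gather}
The \emph{cubic differential} $Q\,\d z^3$ vanishes identically only when the cone is planar. Conversely, a solution $(u,Q)$ on a simply-connected domain determines $\phi$ up to ${\rm SU}(3)$.

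\subsection{The equations on $h$ and $w$}

Decompose $\psi=c\phi+W\phi+i(h\phi+Y\phi)$, where $c,h$ are real functions and $W=w\pd_z+\bar w\pd_{\bar z}$ and $Y$ are real vector fields. Define
\[
Hh=h_{zz}-u_zh_z,\qquad B=Hh+Qw,\qquad a=w_z+u_zw.
\]
Then $B\,\d z^2$ is a quadratic differential and $a$ is a function on $\Si$.

\begin{prop}\label{eqs}
Equation \eqref{psi} holds if and only if\/ $Y=\nabla h$ and
\begin{equation}\label{hw}
h_{z\bar z}+e^uh=0,\qquad w_{\bar z}=\bar Qe^{-2u}h_z.
\end{equation}
In this case the line over $\si$ contains a singular point of $N$ if and only if\/ $B(\si)=0$ and\/ $\Im a(\si)=0$.
\end{prop}

\begin{proof}
By \eqref{frame}, modulo $\phi$ we have
\[
V\psi\equiv i\bigl(Vh-\langle Y,V\rangle\bigr)\phi+(S_1V)\phi+i(S_2V)\phi,
\]
where $S_1=c+\nabla W-A(Y,\cdot)$ and $S_2=h+\nabla Y+A(W,\cdot)$. Let $j$ be the complex structure of $\Si$. Then $\phi\times V\phi=(jV)\phi$ and $\phi\times iV\phi=-i(jV)\phi$. So \eqref{psi} says that $Y=\nabla h$, that $S_1$ commutes with $j$, and that $S_2$ anticommutes with $j$. When $Y=\nabla h$,
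\[
S_1\pd_z=(c+a)\pd_z+(\bar w_z-Qe^{-2u}h_{\bar z})\pd_{\bar z},\qquad
S_2\pd_z=(h+e^{-u}h_{z\bar z})\pd_z+e^{-u}B\,\pd_{\bar z}.
\]
This gives \eqref{hw}. By \eqref{jac}, the point $(\si,r)$ is singular exactly when $r+c+a$ and $B$ both vanish at $\si$.
\end{proof}

The first equation of \eqref{hw} is $\Delta_\Si h=2h$, familiar from the deformation theory of SL cones \cite{Has}. The second can be solved explicitly.

\begin{thm}\label{local}
Suppose $Q\not\equiv0$. Then $\psi\mapsto(h,B)$ is an isomorphism from $\V$ to the space of pairs consisting of a real function $h$ with $\Delta_\Si h=2h$ and a holomorphic quadratic differential $B\,\d z^2$, such that at each zero $p$ of\/ $Q$, of order $k$,
\begin{equation}\label{jet}
\pd_z^n(B-Hh)(p)=0\quad\text{for }0\le n<k.
\end{equation}
The inverse is given by $\psi=W\phi+i\bigl(h\phi+(\nabla h)\phi\bigr)$ with $w=(B-Hh)/Q$.
\end{thm}

\begin{proof}
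If $h_{z\bar z}=-e^uh$ then \eqref{gauss} gives
\begin{equation}\label{key}
(Hh)_{\bar z}=-(e^u+u_{z\bar z})h_z=-|Q|^2e^{-2u}h_z.
\end{equation}
Hence $(Hh+Qw)_{\bar z}=Q(w_{\bar z}-\bar Qe^{-2u}h_z)$. So for smooth $w$ the second equation of \eqref{hw} says exactly that $B$ is holomorphic.

It remains to decide when $(B-Hh)/Q$ is smooth at $p$. Choose a smooth local solution $w_0$ of the second equation. Then $B-Hh-Qw_0$ is holomorphic, and $\pd_z^n(Qw_0)(p)=0$ for $n<k$. So this holomorphic function is divisible by $Q$ if and only if \eqref{jet} holds.
\end{proof}

\subsection{Comparison with the known constructions}

We can now settle the questions raised in \cite[\S6]{Joy}.

\begin{cor}\label{compare}
Suppose $Q\not\equiv0$, and let $\psi\in\V$.
\begin{itemize}
\item[\rm(a)] $\psi$ is one of Joyce's solutions if and only if\/ $h=0$. It is one of Bryant's if and only if\/ $B=0$, and then $\rho=\Im a$.
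\item[\rm(b)] $\psi$ is a sum of the two kinds if and only if\/ $B/Q$ is holomorphic. This always holds if\/ $Q$ has no zeros. It fails for some local solution near each zero of\/ $Q$.
\item[\rm(c)] Suppose that for each $\si$ there is a compact set $K\subset\Si$ such that the distance from $\Phi(\si,r)$ to $\R\phi(K)$ tends to $0$ as $r\to\infty$. Then $\psi$ is one of Joyce's solutions.
\end{itemize}
\end{cor}

\begin{proof}
The first claim of (a) is clear from \eqref{hw}. If $B=0$, take $c=-\Re a$ and $\rho=\Im a$. Then $S_1=\rho j$ and $S_2=0$, so $\d\psi=\phi\,\beta-\rho\,{*\d\phi}$ for a real 1-form $\beta$. Since $\Delta_\Si\phi=2\phi$, the equation $\d^2\psi=0$ gives $\beta=*\d\rho$ and $\Delta_\Si\rho=2\rho$. Conversely, Bryant's solutions have $S_2=0$.

Joyce's solutions have $B=Qw$, so the criterion in (b) follows from (a). At a zero $p$ of $Q$, the Cauchy--Kovalevskaya theorem gives a local $h$ with $Hh(p)\ne0$. Any $B$ satisfying \eqref{jet} then has $B(p)\ne0$.

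For (c), take nearest points $r'\phi(\si')$ and pass to a subsequence with $\si'\to\si_1$. Then $\phi(\si_1)=\pm\phi(\si)$, and $\psi(\si)$ is tangent to the cone along the line over $\si_1$. Two surfaces with distinct tangent planes meet locally inside a curve. So for almost every $\si$ the tangent planes of the cone over $\si$ and $\si_1$ agree, and then $h(\si)=0$.
\end{proof}

Theorem \ref{local} also gives the two ${\rm U}(1)$-invariant solutions left undetermined at the end of \cite[\S7]{Joy}. If the group acts by translation in $s$, then $u=u(t)$, and $Q$ and $B$ are constant. Put $R^2=\frac18(u_t^2+4|Q|^2e^{-2u})$. By \eqref{gauss}, $R^2+e^u$ is constant and $R_{tt}+4e^uR=|Q|^2R^{-3}$. So the invariant solutions have
\[
h=c_1R\cos\Bigl(c_2+|Q|\int R^{-2}\,\d t\Bigr),\qquad c_1,c_2\in\R.
\]

\section{Ruled SL 3-folds with Euclidean volume growth}
\label{s5}

We now allow $\phi$ to have branch points, and take $\psi\perp\phi$. Write $\tau=|\psi|$, and let $\vol(R)$ be the volume of $\{|\Phi|<R\}$. Integrating \eqref{jac} in $r$ gives
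\begin{equation}\label{vol}
\vol(R)=\int_{\tau<R}\Bigl(\tfrac23(R^2-\tau^2)^{3/2}|\phi_s|^2+2(R^2-\tau^2)^{1/2}|D_s\psi|^2\Bigr)\d s\,\d t.
\end{equation}

\subsection{The classification}

\begin{thm}\label{global}
For a ruled pair with $N$ nonsingular, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $N$ is complete and\/ $\vol(R)=O(R^3)$ as $R\to\infty$.
\item[\rm(ii)] $\Si=\bar\Si\sm\{p_1,\dots,p_k\}$ for a compact Riemann surface $\bar\Si$ and some $k\ge0$, the map $\phi$ extends smoothly to $\bar\Si$, and $\psi$ has a pole of finite order $m_j\ge1$ at each $p_j$.
\end{itemize}
When they hold, $\Phi$ is proper and
\begin{equation}\label{density}
\lim_{R\to\infty}\frac{\vol(R)}{\frac43\pi R^3}=\frac{\Area(\phi)}{2\pi}+m_1+\dots+m_k.
\end{equation}
\end{thm}

\begin{proof}
Assume (ii). Then $\Phi$ is proper by \eqref{jac}, so $N$ is complete. The first term of \eqref{vol} is asymptotic to $\frac23R^3\Area(\phi)$. Near $p_j$ we have $\psi=z^{-m_j}\xi$ with $\xi\in W^{1,p}$ and $\xi(0)\ne0$. So $|D_s\psi|^2\d s\,\d t$ is the area form of the $m_j$-sheeted map $z\mapsto|\xi(0)|z^{-m_j}$, up to an error with integral $o(R^2)$ over $\{\tau<R\}$. As $\int_{|x|<R}2(R^2-|x|^2)^{1/2}=\frac43\pi R^3$, we obtain \eqref{density} and (i).

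Now assume (i). We prove (ii) in four steps.

\smallskip\noindent\emph{Step 1: $\phi$ covers a compact curve.}
By the monotonicity formula every intrinsic unit ball in $N$ has volume at least $\frac43\pi$. As $\vol(R)$ is finite, $\Phi$ is proper, and hence so is $\tau$. Applying \eqref{vol} at radius $2R$ gives $\Area(\phi)<\infty$ and $\int_{\tau<R}|\d\tau|^2\le CR^2$ for $R\ge1$. Thus $\ell=\log(1+\tau^2)$ satisfies
\begin{equation}\label{energy}
\int_{\ell<n}|\d\ell|^2\le Cn\qquad(n\ge1).
\end{equation}
The compactly supported functions $\chi_n=\min\bigl(1,(2-\ell/n)_+\bigr)$ increase to $1$, and $\|\d\chi_n\|_{L^2}\to0$. For a 1-form $\alpha$ on $\Sph^6$ we get
\[
\int\phi^*\d\alpha=-\lim\int\d\chi_n\wedge\phi^*\alpha=0.
\]
So $\phi_*[\Si]$ is a closed integral current, and Theorem \ref{reg} applies.

The preimage of the singular set of the resulting curve is discrete, and its complement is connected. Hence $\phi=\phi_0\circ f$, where $\phi_0:\Si_0\to\Sph^5$ is simple, $\Si_0$ is compact, and $f:\Si\to\Si_0$ is holomorphic. Let $\nu(x)$ count $f^{-1}(x)$ with multiplicity. It is lower semicontinuous and equals some integer $d$ almost everywhere, so $\nu\le d$. The set $K=\{\nu<d\}$ is closed and null, and $f$ is proper over its complement.

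\smallskip\noindent\emph{Step 2: $K$ is finite.}
The sums of $\chi_n$ over the fibres of $f$ are continuous functions on $\Si_0$. They increase to $\nu$, and their energies tend to $0$. So, along a subsequence, their oscillation tends to $0$ on almost every coordinate circle about a given point. It follows that almost every such circle misses $K$.

Given distinct $x_1,\dots,x_k\in K$, choose disjoint closed discs $U_j$ about them whose boundaries miss $K$, so small that $\phi_0(U_j)$ has diameter less than $\frac14$. The set $f^{-1}(U_j)$ is noncompact and has compact boundary. As $\Si$ is connected, for every large $R$ this set contains a point $\si$ with $\tau(\si)=R$.

Let $N_j$ be the part of $N$ over $f^{-1}(U_j)$. Its boundary lies within a bounded distance of $\R\phi_0(U_j)$. Since $\psi(\si)\perp\phi(\si)$, the ball of radius $R/2$ about $\psi(\si)$ misses this boundary for large $R$. By monotonicity $N_j$ contributes at least $\frac43\pi(R/2)^3$ to $\vol(2R)$. This bounds $k$.

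\smallskip\noindent\emph{Step 3: growth of $\psi$.}
Take a coordinate disc $U$ meeting $K$ only at $z=0$, and trivialize $\phi_0^*T\Sph^6$ unitarily near $\bar U$. For a nonvanishing vector-valued function $\xi$, direct calculation gives
\begin{equation}\label{log}
\pd_z\pd_{\bar z}\log|\xi|^2=2\Re\pd_z\frac{\langle\xi_{\bar z},\xi\rangle}{|\xi|^2}+\frac{|\xi_z^\perp|^2-|\xi_{\bar z}^\perp|^2}{|\xi|^2}.
\end{equation}
Here the product is Hermitian and $\perp$ is projection orthogonal to $\C\xi$. If $|\xi_{\bar z}|\le C|\xi|$, the right side is bounded below by a constant plus the divergence of a bounded vector field. The Newtonian potential of such an expression lies in $W^{1,p}(U)$ for all $p<\infty$.

Apply this to $\xi=(1,\psi)$ and sum over the sheets of $f$. We find that $\sum_{f(\si)=z}\ell(\si)$ differs by a bounded continuous $W^{1,2}$ function from a subharmonic function $v\ge0$ on $U\sm\{0\}$. As $0\in K$ and $\tau$ is proper, $v\to\infty$ at $0$. By \eqref{energy}, $\int_{v<n}|\d v|^2\le Cn$.

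Test $\Delta v$ against $(1-v/n)_+$ times a fixed cutoff equal to $1$ near $0$, and let $n\to\infty$. This shows that $\Delta v$ has finite mass near $0$. So the circle means of $v$ are $O(\log1/|z|)$. By the mean value inequality, so is $v$ itself. Thus $\psi$ grows at most polynomially.

\smallskip\noindent\emph{Step 4: $f$ has finitely many branch points.}
Over $U\sm\{0\}$, form the normalized fibre product of $f$ with itself, and put $\xi=\psi(\si_1)-\psi(\si_2)$ on it. Discard the components on which $\xi\equiv0$. By linearity $|\xi_{\bar z}|\le C|\xi|$. At a branch point of $f$ we have $\d\phi=0$, so $D\psi\ne0$ as $N$ is nonsingular. Each branch point therefore gives an isolated zero of $\xi$. By the similarity principle, this adds a positive point mass to \eqref{log}.

Sum $\log|\xi|^2$ over the sheets and correct it by a bounded function as before. We obtain a subharmonic function $v'\le Cv+C$ on $U\sm\{0\}$ whose Laplacian has mass at least $4\pi$ at each branch value. Its circle means are convex in $\log1/|z|$ and grow at most linearly. So $\Delta v'$ has finite mass near $0$, and $f$ is unbranched over a smaller punctured disc.

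The ends of $\Si$ are therefore finitely many punctured discs, and $f$ and $\phi$ extend over the punctures. By Step 3 and the similarity principle, $\psi$ has finite order at each puncture. It has a pole there because $\tau$ is proper.
\end{proof}

\subsection{The 3-folds over a fixed compact link}

Let $\bar\Si$ be compact of genus $g$, and let $\phi:\bar\Si\to\Sph^5$ be an immersion satisfying \eqref{phi}, with $Q\not\equiv0$. Then $g\ge1$. For an effective divisor $Z=m_1p_1+\dots+m_kp_k$, let $\V(Z)$ be the space of solutions with poles of order at most $m_j$ at $p_j$. Put $E=\ker(\Delta_\Si-2)$, and let $E(-Z)$ consist of the elements vanishing to order $m_j$ at each $p_j$.

\begin{thm}\label{moduli}
\begin{itemize}
\item[\rm(a)] If $g=1$ then $\V(0)\cong E\oplus\C\,\d z^2$, and $N$ is nonsingular if and only if\/ $B\ne0$.
\item[\rm(b)] If $g\ge2$ then $\V(0)$ is isomorphic to the space of $h\in E$ with
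\[
\int\beta\,\bar Qe^{-2u}h_z\,\d s\,\d t=0
\]
for all holomorphic quadratic differentials $\beta\,\d z^2$. If\/ $\dim E=6$, the only solutions are translations of the cone.
\item[\rm(c)] If\/ $\deg Z\ge4g-3$ then
\[
\dim_\R\V(Z)=4\deg Z-k+6-6g+\dim E(-Z).
\]
If\/ $\deg Z\ge4g-1$, almost every element gives a complete nonsingular $3$-fold, for which the limit \eqref{density} is $\Area(\phi)/2\pi+\deg Z$.
\end{itemize}
\end{thm}

\begin{proof}
On a torus $Q$ has no zeros and $B$ is constant, so Theorem \ref{local} gives the isomorphism in (a). If $B\ne0$ then $N$ is nonsingular by Proposition \ref{eqs}. If $B=0$ then $\Im a\in E$ by Corollary \ref{compare}(a). So $\Im a$ has mean zero and vanishes somewhere, and $N$ is singular.

The first claim of (b) is Serre duality for the second equation of \eqref{hw}, as $H^0(T\bar\Si)=0$. Constant maps $\psi$ give a 6-dimensional subspace of $\V(0)$, which proves the second.

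For (c), we need $h$, $\nabla h$ and $w$ to be $O(|z|^{-m_j})$ at $p_j$. The allowed polar parts of $h$ have leading terms $\log|z|$ and $\Re(cz^{-n})$ for $1\le n<m_j$. They span a space of dimension $2\deg Z-k$. By the Fredholm alternative they must satisfy $\dim E-\dim E(-Z)$ independent conditions, and they determine $h$ up to $E$. So the space of $h$ has dimension $2\deg Z-k+\dim E(-Z)$.

The equation for $w$ is a $\bar\pd$-equation in $T\bar\Si(Z)$ with bounded right side. This bundle has degree at least $2g-1$. So the equation is always solvable, and its kernel has real dimension $2\deg Z+6-6g$.

If $\deg Z\ge4g-1$ the bundle is very ample. Adding a holomorphic section $v$ to $w$ changes $(B,\Im a)$ by $(Qv,\Im(v_z+u_zv))$. At a point where $Q\ne0$ this takes every value in $\C\oplus\R$. As $\Si$ has dimension two, Sard's theorem shows that for almost every $v$ the pair $(B,\Im a)$ has no zero at such points. For almost every $v$ we also have $\Im a\ne0$ at the finitely many zeros of $Q$ in $\Si$, and poles of order exactly $m_j$. Now apply Theorem \ref{global}.
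\end{proof}

In particular, \emph{all} nonzero members of Joyce's 2-parameter family are nonsingular. Part (c) applies to the higher genus links of \cite{HaKa,HPO}.

\section{Examples over compact surfaces of higher genus}
\label{s6}

\begin{thm}\label{genus}
For every $g_0$ there is a ruled pair on a compact Riemann surface $\Si$ such that $N$ is nonsingular and $\phi$ is a branched cover of an immersed torus. Moreover $\Si$, and every Riemann surface to which the pair descends, has genus at least $g_0$.
\end{thm}

We shall find $h$ as an odd function with bounded gradient on a double cover of a torus, branched at two nearby points. This imposes five real conditions, and the branch points supply only four parameters. The fifth comes from deforming the torus while keeping it closed.

Functions of this kind are the critical $\Z/2$ eigenfunctions of Taubes and Wu \cite{TaWu}. For related constructions see He \cite{He} and Yan \cite{Yan}. Continuous families of tori were found by Carberry and McIntosh \cite{CaMc} using spectral curves. We need explicit expansions, so we construct a family directly.

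\subsection{A family of tori}

Let $Q$ be constant with $|Q|=1$, and put $\Delta=\pd_s^2+\pd_t^2$. Then \eqref{gauss} and the equation for $h$ become
\begin{equation}\label{tz}
\Delta u+4e^u-4e^{-2u}=0,\qquad Lh:=(\Delta+4e^u)h=0.
\end{equation}
Write $[x_1,x_2]=\frac12(x_1+x_2\sqrt{-11})\in\C$, and let $\La$ be the lattice generated by $[1,\pm1]$. Its vectors with $|k|^2=9$ are, up to sign,
\[
k_0=[6,0],\qquad k_\pm=[-5,\pm1].
\]
They generate $\La$, and their only relation is $\sum n_jk_j=0$ with $(n_0,n_+,n_-)=(5,3,3)$. The cosines of the angles between them are $c_{0\pm}=-\frac56$ and $c_{+-}=\frac7{18}$.

Let $T_0$ be the torus with characters $e_k$ for $k\in\La$. A flat metric on $T_0$ is given by a quadratic form $q$ with $\Delta e_k=-q(k)e_k$, and $q$ is determined by the three numbers $q(k_j)$. We take $q$ near $q_0(k)=\frac43|k|^2$. The coordinate $z$ is chosen to depend smoothly on $q$, with $e_k=\exp(2i\,k\cdot z/\sqrt3)$ at $q_0$.

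Let $X$ range over a compact subset of $(0,\infty)^3$, let $\theta\in(\R/2\pi\Z)^3$, and put $A_j=\eta\sqrt{X_j}\,e^{i\theta_j}$ for small $\eta$. Define
\begin{gather*}
K_0=X_0+\tfrac{21}{16}(X_++X_-),\qquad K_\pm=X_\pm+\tfrac{21}{16}X_0+\tfrac{339}{32}X_\mp,\\
p_X[x_1,x_2]=\tfrac1{36}K_0(x_1^2-25x_2^2)+\tfrac12(K_++K_-)x_2^2+\tfrac1{10}(K_--K_+)x_1x_2.
\end{gather*}
Thus $p_X$ is the quadratic form with $p_X(k_j)=K_j$.

\begin{lem}\label{family}
There are solutions $(q,u)$ of the first equation of \eqref{tz} on $T_0$, smooth in $(\eta,X,\theta)$, with
\[
u=2\Re\textstyle\sum A_je_{k_j}+O(\eta^2),\qquad q=q_0+8\eta^2p_X+O(\eta^4).
\]
\end{lem}

\begin{proof}
The left side of the equation is $\mathcal F(u)=\Delta u+12u-6u^2+6u^3+\cdots$. Lyapunov--Schmidt reduction gives $u$, analytic in $(A,\bar A,q)$ and equivariant under translations, with Fourier coefficient $A_j$ at $k_j$ and $\mathcal F(u)=2\Re\sum b_jA_je_{k_j}$. At $q_0$, its second order Fourier coefficients at $0$, $2k_j$, $k_i+k_j$ and $k_i-k_j$ are
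\begin{equation}\label{second}
\sum|A_j|^2,\qquad-\frac{A_j^2}6,\qquad-\frac{A_iA_j}{1+2c_{ij}},\qquad-\frac{A_i\bar A_j}{1-2c_{ij}}.
\end{equation}
The relation among the $k_j$ has length $11$, so it contributes nothing at low order. We find
\[
b_j=12-q(k_j)+8|A_j|^2+24\sum_{i\ne j}\Bigl(1+\frac1{1-4c_{ij}^2}\Bigr)|A_i|^2+O(\eta^4+\eta^2|q-q_0|).
\]
The implicit function theorem solves $\Re b_j=0$ for $q$, with the stated expansion.

To show that $\Im b_j=0$ we use the fifth order symmetry of this equation \cite{ZhSh}. With $u_n=\pd_z^nu$, put
\[
\xi=u_5+5u_2u_3-5u_1^2u_3-5u_1u_2^2+u_1^5.
\]
This is the variational derivative, with respect to $u_1$, of $\int(\frac12u_3^2-\frac56u_2^3+\frac52u_1^2u_2^2+\frac16u_1^6)$. So $\int u_{z\bar z}\,\xi=0$. Integration by parts gives
\[
\int e^{\alpha u}\xi=\int e^{\alpha u}\Bigl(-\tfrac52(\alpha^2+\alpha-2)u_1u_2^2+\tfrac14(\alpha^2-1)(\alpha^2-4)u_1^5\Bigr),
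\]
which vanishes for $\alpha=1$ and $\alpha=-2$. Thus $\mathcal F(u)$ is orthogonal to $\Re\xi$, as well as to $u_s$ and $u_t$.

These are three linear equations on the numbers $X_j\Im b_j$. After rescaling, their coefficients tend to $\Re k_j$, $\Im k_j$ and $\Re k_j^5$ as $\eta\to0$. They are independent, since $\sum n_j\Re k_j^5=3^5(5+6\cdot\frac{475}{486})\ne0$.
\end{proof}

Up to order $\eta^3$, the quantities we compute from $u$ are polynomials in $A,\bar A$ and are equivariant under translations. In particular, translation invariant quantities have no terms of order $\eta$ or $\eta^3$.

For $l\in\C$ with $|l|^2=3$, so that $q_0(l)=4$, define
\[
\gamma_j(l)=\frac{27}{81-4(l\cdot k_j)^2},\qquad\mu(l)=p_X(l)-\sum_jX_j\bigl(1+\gamma_j(l)\bigr).
\]
By \eqref{second}, the mean of $4e^u$ is $4+8\sum|A_j|^2+O(\eta^4)$. Also $\sum_\pm(q_0(l\pm k_j)-4)^{-1}=\frac12\gamma_j(l)$. So perturbation theory for $L$, starting from $e_l$, gives the second order diagonal term $-8\eta^2\mu(l)$, and a perturbed function $f_l$ with
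\begin{equation}\label{mod}
|f_l|^2=1+4\textstyle\sum_j\gamma_j(l)\Re(A_je_{k_j})+O(\eta^2).
\end{equation}
We need the following values of these formulae, rounded to three places. The last three columns are the coefficients of the linear form $\mu(l)$.
\[
\begin{array}{l|rrr|rrr}
l&\gamma_0&\gamma_+&\gamma_-&X_0&X_+&X_-\\\hline
l_1=[1,1]&0.375&0.375&1.588&-0.729&4.506&1.374\\
l_2=[1,-1]&0.375&1.588&0.375&-0.729&1.374&4.506\\
l_3=[17/5,-1/5]&-1.172&-2.419&1.029&0.518&1.384&-0.760\\
l_4=[16/5,2/5]&-2.419&0.570&-1.172&1.803&0.813&0.099\\\hline
\la_1=[\sqrt{12},0]&-1.000&4.500&4.500&0.333&-5.063&-5.063\\
\la_2=[-\sqrt3,3/\sqrt{11}]&0.500&-4.835&0.335&-0.911&6.439&4.275\\
\la_3=[-\sqrt3,-3/\sqrt{11}]&0.500&0.335&-4.835&-0.911&4.275&6.439
\end{array}
\]

\begin{lem}\label{closing}
Given $X'$ and small $\eta>0$, there are smooth functions $X(\theta)=X'+O(\eta^2)$ and $Q(\theta)$, with $|Q|=1$, for which the map $\phi$ determined by $(u,Q)$ has finite monodromy on $T_0$. The order of the monodromy group tends to infinity as $\eta\to0$.
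\end{lem}

\begin{proof}
For $u=0$ and $Q=1$ we may take $\phi=\frac1{\sqrt3}(e_{\la_1},e_{\la_2},e_{\la_3})$, up to constant phases. Changing $\arg Q$ rotates the triple $\la_a$. For $k\in\La$ the number $\la_a\cdot k$ is a rational combination of $\sqrt3$ and $\sqrt{11}$. So $\la_a$ is the only point of $\la_a+\La$ with $|l|^2=3$.

The monodromy, an abelian subgroup of ${\rm SU}(3)$, therefore has distinct eigencharacters for nearby data. They are given by frequencies $\tilde\la_a$ near $\la_a$ with sum zero, which depend smoothly on the data. The corresponding components of $\phi$ lie in $e_{\tilde\la_a}C^\infty(T_0)$ and are annihilated by $L$. Hence
\[
\eta^{-2}\bigl(4-q_0(\tilde\la_a)\bigr)=8\mu(\la_a(Q))+O(\eta^2),
\]
where $\la_a(Q)$ is the rotated triple.

These three numbers and $\arg\tilde\la_1$ determine the triple $\tilde\la_a$. They are smooth functions of $(X,\arg Q)$ and $\theta$, up to $\eta=0$. The matrix of the forms $\mu(\la_a)$ has determinant about $-12.2$. So at $\eta=0$ we have a local diffeomorphism in $(X,\arg Q)$, independent of $\theta$.

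Choose a value within $O(\eta^2)$ of the image of $(X',0)$ for which all $\tilde\la_a$ lie in $\La\otimes\mathbb Q$. The inverse function theorem gives $X(\theta)$ and $Q(\theta)$. The order tends to infinity because $\la_1\notin\La\otimes\mathbb Q$.
\end{proof}

\subsection{The Green's function}

Let $T$ be the 5-fold cover of $T_0$ with character group $\La+\Z l_3$. The vectors of this lattice with $|l|^2=3$ are $\pm l_1,\dots,\pm l_4$. Of these, $\pm l_3$ and $\pm l_4$ lie in the four distinct nonzero cosets of $\La$.

Fix a small disc $\D=\{|z|<r_0\}$ in $T$. Let $\G=2\pi L^{-1}\delta_0$ on $T$, let $\G_\D$ be the corresponding Dirichlet Green's function on $\D$, and put $v_*=\eta^2(\G-\G_\D)$. Then $Lv_*=0$ on $\D$.

\begin{lem}\label{green}
There are a point $\theta^0$, a local diffeomorphism $F$ into $\R\oplus\C$ with $F(\theta^0)=0$, and $c_*\ne0$, with the following property. For small $\eta$ we can choose $X'$ in Lemma \ref{closing} so that $\|L^{-1}\|=O(\eta^{-2})$ on $T$, the function $v_*$ is bounded in $C^1(\bar\D)$, and
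\[
\bigl(v_*(0),\pd_zv_*(0)\bigr)=\eta F(\theta)+O(\eta^2),\qquad\pd_z^2v_*(0)=c_*+O(\eta).
\]
\end{lem}

\begin{proof}
On $T$ the operator $L$ has eight small eigenvalues, and the others are bounded away from $0$. Let $f_l$, for $l=\pm l_a$, be the orthonormal basis of the small spectral subspace given by perturbation theory, normalized by mean square. We claim that $L$ has matrix $-8\eta^2\mathop{\rm diag}(\mu(l))+O(\eta^4)$ in this basis.

By equivariance, an off-diagonal term of order $n$ requires $l-l'$ to be a sum of $n$ vectors $\pm k_j$. Up to sign, the differences lying in $\La$ are
\[
l_1-l_2=k_+-k_-,\qquad l_1+l_2=2k_0+k_++k_-,\qquad 2l_{1,2}=2k_0+2k_\pm.
\]
All other expressions for them have length at least $7$. Only the first therefore matters. By \eqref{second}, it contributes $A_+\bar A_-$ times
\[
4\Bigl(1-\frac1{1-2c_{+-}}\Bigr)+\frac{16}{q_0(l_2+k_+)-4}+\frac{16}{q_0(l_2-k_-)-4}=-14+12+2=0.
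\]
This proves the claim. Write $\mu_a=\mu(l_a)$. If all $\mu_a\ne0$, it follows that
\begin{equation}\label{vstar}
v_*(z)=-c_0\sum_{l=\pm l_a}\frac{f_l(z)\overline{f_l(0)}}{\mu(l)}+O(\eta^2)
\end{equation}
in $C^2(\bar\D)$, for a constant $c_0>0$.

By the table, $\mu_1$ and $\mu_2$ are independent and both vanish at $X^*=(8.06\ldots,1,1)$, where $\mu_3,\mu_4>0$. So there are points $X^0$ arbitrarily near $X^*$ with all $\mu_a\ne0$ and $\sum1/\mu_a=0$. At such a point put $C_j=\sum_a\gamma_j(l_a)/\mu_a$. Then
\[
C_0=\sum_{a=3,4}\frac{\gamma_0(l_a)-\frac38}{\mu_a}<0,\qquad
C_\pm=\frac{\gamma_\pm(l_1)-\gamma_\pm(l_2)}{\mu_1}+O(1),
\]
and $\sum\bar l_a^{\,2}/\mu_a=(\bar l_1^{\,2}-\bar l_2^{\,2})/\mu_1+O(1)$. Fix $X^0$ so near $X^*$ that all of these, and the derivative of $\sum1/\mu_a$, are nonzero. By \eqref{vstar}, $c_*$ is a nonzero multiple of $\sum\bar l_a^{\,2}/\mu_a$.

Put $C'_j=C_j\sqrt{X^0_j}$. For $X=X^0+O(\eta)$, equations \eqref{mod} and \eqref{vstar} show that, up to nonzero constant factors and errors $O(\eta^2)$, the values $v_*(0)$ and $\pd_zv_*(0)$ are
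\[
\sum1/\mu_a+4\eta\sum C'_j\cos\theta_j\qquad\text{and}\qquad\eta\sum C'_j\bar k_j\sin\theta_j.
\]
For the second we used that the kernel in \eqref{vstar} is real and symmetric, so that its derivative is half the derivative of its diagonal.

Choose $\theta^0$ with $C'_j\cos\theta^0_j>0$ and $C'_j\sin\theta^0_j=t_0n_j$, for some small $t_0\ne0$. The second expression then vanishes at $\theta^0$. The kernel of its derivative is spanned by $\bigl(n_j/(C'_j\cos\theta_j^0)\bigr)_j$. In this direction $\sum C'_j\cos\theta_j$ has derivative $-t_0\sum n_j^2/(C'_j\cos\theta^0_j)\ne0$. Finally choose $X'=X^0+O(\eta)$ with $\sum1/\mu_a=-4\eta\sum C'_j\cos\theta^0_j$. As $X(\theta)=X'+O(\eta^2)$, the lemma follows.
\end{proof}

\subsection{Opening a slit}

For small $\ep\in\C$, let $I$ be the segment from $-\ep$ to $\ep$. Let $y=\sqrt{z^2-\ep^2}$ on $\D\sm I$, with $y\approx z$ far from $I$. Let $\hat T$ be the surface of genus 2 obtained by gluing two copies of $T\sm I$ crosswise.

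\begin{prop}\label{slit}
For small $\eta$ there are $\theta$ and $\ep\ne0$, and an odd real function $h$ on $\hat T$, with $Lh=0$ away from $\pm\ep$. Near $I$ we have $h_z=yG$, where $G$ is continuous and close to $c_*$ on $I$.
\end{prop}

\begin{proof}
Take $\ep=\eta\ep'$, with $\ep'$ near a fixed square root of $-1/c_*$. Put $\varrho=|z|+|\ep|$, and let $\mathcal T$ be the Cauchy transform on $\D$, so that $\pd_{\bar z}\mathcal T={\rm id}$.

\smallskip\noindent\emph{Local solutions.}
Given $P$ holomorphic on $\D$ and continuous on $\bar\D$, we solve
\begin{equation}\label{system}
\begin{gathered}
G=P-\mathcal T(e^uh/y),\qquad h=2\Re\int_\ep^z\Bigl(yG+\frac{i\kappa}y\Bigr)\d z,\\
2\kappa+im=\frac1\pi\oint_IyG\,\d z,
\end{gathered}
\end{equation}
for $G$, a real function $h$, and real numbers $\kappa,m$. The last contour runs round the two sides of $I$. The form defining $h$ is closed because $yG_{\bar z}$ is real. The choice of $\kappa$ makes its period zero. So $h$ is well defined on $\D\sm I$ and satisfies $Lh=0$, and both $h$ and $h_z$ change sign across $I$.

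Use the norm $\|h\|=\sup|h|/\varrho^{1/2}$. The function $\varrho^{1/2}/y$ is bounded in $L^3(\D)$ uniformly in $\ep$, so $\|G-P\|_{C^{1/3}}\le C\|h\|$. Also $|h|\le C\varrho^2\sup|G|$. Hence for small $r_0$ the system \eqref{system} is a contraction. Call its solution $h^\ep[P]$, $G^\ep[P]$. This includes the case $\ep=0$, $y=z$. All estimates below are for $\sup|P|\le1$.

We have $|y-z|\le C|\ep|^2/\varrho$ and $|h^0|\le C|z|^2$. So $|h^0(1/y-1/z)|\le C|\ep|^2/|y|$, and subtracting the two systems gives
\begin{align*}
\sup|G^\ep-G^0|&\le C\bigl(\|h^\ep-h^0\|+|\ep|^{3/2}\bigr),\\
|h^\ep-h^0|&\le C\varrho^2\sup|G^\ep-G^0|+C|\ep|^2\log(2\varrho/|\ep|).
\end{align*}
Therefore $\|h^\ep-h^0\|$ and $\sup|G^\ep-G^0|$ are $O(|\ep|^{3/2})$. As $G=G(0)+O(|\ep|^{1/3})$ on $I$ and $\oint_Iy\,\d z=-\pi i\ep^2$, we also get
\begin{equation}\label{monopole}
m-2i\kappa=-\ep^2\bigl(G^0(0)+O(|\ep|^{1/3})\bigr),\qquad G^0(0)=\pd_z^2h^0(0).
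\end{equation}

Regard $h^\ep$ as a distribution on $\D$. Then $\Xi=Lh^\ep$ is supported on $I$, and is given by the jumps of $h^\ep$ and its normal derivative. We have $h^\ep=O(|\ep|^2)$ on $I$ and $\int_I|\nabla h^\ep|=O(|\ep|^2)$, and the total flux is $2\pi m$. The jumps depend only on $G|_I$. When this is constant, $\Xi$ is even under $z\mapsto-z$, and so kills linear functions. Taylor expansion now gives
\begin{equation}\label{source}
\Xi=2\pi m\delta_0+\Xi',\qquad|\Xi'(f)|\le C|\ep|^{10/3}\|f\|_{C^2}.
\end{equation}

\smallskip\noindent\emph{Matching.}
Call $v\in C^1(\bar\D)$ \emph{regular} if it is real and $Lv=0$ on $\D$. Give such functions the norm $\sup_{\pd\D}(|v|+|\nabla v|)$, which controls $v$ inside by the maximum principle for small $r_0$. Fix three uniformly bounded regular functions whose 1-jets at $0$ are the standard basis.

Subtracting a combination of these from $v$ leaves $v'=O(|z|^2)$. Then $v'=h^0[\mathcal Pv]$, where
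\[
\mathcal Pv=v'_z/z+\mathcal T(e^uv'/z).
\]
This is holomorphic, so $\mathcal P$ is a bounded operator. A regular function vanishes if its 1-jet at $0$ and its image under $\mathcal P$ both vanish.

Now consider the regular function
\[
v=L^{-1}\Xi-h^\ep[P]+(\eta^2-m)(\G-\G_\D)=v_*-h^0[P]+\mathcal EP,
\]
where $L^{-1}$ is taken on $T$, and
\[
\mathcal EP=m\G_\D+L^{-1}\Xi'-(h^\ep[P]-h^0[P]).
\]
By \eqref{source} and Lemma \ref{green}, the linear operator $\mathcal E$ has norm $O(\eta^2+\eta^{10/3}\eta^{-2}+\eta^{3/2})=O(\eta^{4/3})$. So $P=\mathcal Pv_*+\mathcal P\mathcal EP$ has a unique solution. It is uniformly bounded, and it is continuous in $(\theta,\ep')$, since the terms of the Neumann series involved are.

For this $P$ we have $\mathcal Pv=0$. The 1-jet of $v$ at $0$ is $\eta F(\theta)+O(\eta^{4/3})$, and $G^0(0)=c_*+O(\eta)$. By \eqref{monopole}, the equations $v=0$ and $m-2i\kappa=\eta^2$ take the form
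\[
F(\theta)=O(\eta^{1/3}),\qquad1+c_*\ep'^2=O(\eta^{1/3}).
\]
The left sides have a nondegenerate common zero, so Brouwer's theorem gives a solution for small $\eta$. At this solution $\kappa=0$, and $L^{-1}\Xi=h^\ep[P]$ on $\D$. We take $h=L^{-1}\Xi$ on one sheet of $\hat T$ and $-h$ on the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Take $h$ from Proposition \ref{slit}. We first find a bounded $w$. Near $\pm\ep$ the function $h/y$ is Lipschitz, so $G$ is $C^1$ and
\[
Hh=\pm\ep\,G(\pm\ep)/y+O(|y|).
\]
By \eqref{key}, the form $(Hh)^2\d z-e^{-2u}h_z^2\,\d\bar z$ is closed on $T\sm\{\pm\ep\}$. Its residues $\pm\frac12\ep\,G(\pm\ep)^2$ must sum to zero. Both values of $G$ are near $c_*\ne0$, so $G(\ep)=G(-\ep)$.

Let $\wp$ be the Weierstrass function of $T$. Then $\tilde y=(1-\wp(z)/\wp(\ep))^{1/2}$ is an odd meromorphic function on $\hat T$, vanishing only at the branch points. Near $I$, the ratio $y/\tilde y$ is a holomorphic function of $z$ which changes sign under $z\mapsto-z$ and is nonzero at $\pm\ep$. So a single constant multiple $B_0$ of $1/\tilde y$ has the same singular part as $Hh$ at \emph{both} branch points.

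For any $b\in\C$ put $B=B_0+b$ and $w=(B-Hh)/Q$. Then $h$, $\nabla h$ and $w$ are bounded, and \eqref{hw} holds away from the branch points. By Lemma \ref{closing}, $\phi$ is defined on a finite cover of $T$. Let $\Si$ be the pullback of $\hat T$ to this cover. Theorem \ref{local} gives a bounded solution $\psi$ on $\Si$ minus the branch points, and it extends smoothly over them.

We now choose $b$ so that $N$ is nonsingular. At a branch point use the coordinate $\zeta=\sqrt{z\mp\ep}$. There $\d\phi=0$, while $B\,\d z/\d\zeta$ has a nonzero limit. So $D\psi\ne0$ by the formula for $S_2$, and the line is nonsingular by \eqref{jac}. At any other point where $B=0$, the function $a$ equals
\[
a_0=\bigl(\pd_zB_0-\pd_zHh-u_zHh\bigr)/Q,
\]
which does not depend on $b$. By \eqref{gauss} and \eqref{key}, $\pd_{\bar z}a_0=e^uHh/Q$. Hence $\pd_z\pd_{\bar z}a_0$ is asymptotic to a nonzero multiple of $(z-\ep)^{-3/2}$ near $\ep$, and is not everywhere real. So the real analytic function $\Im a_0$ is not identically zero, and its zero set is null. For $b$ outside the image of this set under $-B_0$, Proposition \ref{eqs} shows that $N$ is nonsingular.

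Finally, suppose the pair descends to a Riemann surface $\Si'$ of genus $g'$. The map $\Si\to\Si'$ is unbranched, as $N$ is nonsingular. Let $n$ be the order of the monodromy group on $T$. This group is diagonal in a basis in which all components of $\phi(\ep)$ are nonzero, so the orbit of $\phi(\ep)$ has $n$ points. Thus $\phi$ has at least $n$ branch points on $\Si'$. Its cubic differential is nonzero and vanishes at each of them, so $6g'-6\ge n$. By Lemma \ref{closing}, $n\to\infty$ as $\eta\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BeRi} C. Bellettini and T. Rivi\`ere, \emph{The regularity of special Legendrian integral cycles}, Ann. Sc. Norm. Super. Pisa 11 (2012).
\bibitem{Bor} A. Borisenko, \emph{Ruled special Lagrangian surfaces}, in Minimal Surfaces, Adv. Soviet Math. 15, 1993.
\bibitem{Bry} R.L. Bryant, \emph{Second order families of special Lagrangian $3$-folds}, math.DG/0007128.
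\bibitem{CaMc} E. Carberry and I. McIntosh, \emph{Minimal Lagrangian $2$-tori in $\mathbb{CP}^2$ come in real families of every dimension}, math.DG/0308031.
\bibitem{ChOs} S.S. Chern and R. Osserman, \emph{Complete minimal surfaces in euclidean $n$-space}, J. Analyse Math. 19 (1967).
\bibitem{DSS} C. De Lellis, E. Spadaro and L. Spolaor, \emph{Regularity theory for $2$-dimensional almost minimal currents III: blowup}, J. Differential Geom. 116 (2020).
\bibitem{DoWa} A. Doan and T. Walpuski, \emph{Castelnuovo's bound and rigidity in almost complex geometry}, arXiv:1809.04731.
\bibitem{Fox} D. Fox, \emph{Cayley cones ruled by $2$-planes: desingularization and implications of the twistor fibration}, arXiv:0709.3115.
\bibitem{HaLa} R. Harvey and H.B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982).
\bibitem{Has} M. Haskins, \emph{The geometric complexity of special Lagrangian $T^2$-cones}, math.DG/0307129.
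\bibitem{HaKa} M. Haskins and N. Kapouleas, \emph{Special Lagrangian cones with higher genus links}, math.DG/0512178.
\bibitem{He} S. He, \emph{The branched deformations of the special Lagrangian submanifolds}, arXiv:2202.12282.
\bibitem{HPO} S. Heller, F. Pedit and C. Ouyang, \emph{Embedded special Legendrian surfaces in $\mathbb S^5$}, arXiv:2604.21521.
\bibitem{Joy} D. Joyce, \emph{Ruled special Lagrangian $3$-folds in $\C^3$}, Proc. London Math. Soc. 85 (2002). Numbering follows the preprint of December 2000.
\bibitem{Lot1} J.D. Lotay, \emph{Constructing associative $3$-folds by evolution equations}, Comm. Anal. Geom. 13 (2005).
\bibitem{Lot2} J.D. Lotay, \emph{$2$-ruled calibrated $4$-folds in $\R^7$ and $\R^8$}, J. London Math. Soc. 74 (2006).
\bibitem{McSa} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd edition, AMS, 2012.
\bibitem{TaWu} C.H. Taubes and Y. Wu, \emph{Topological aspects of $\Z/2\Z$ eigenfunctions for the Laplacian on $S^2$}, preprint, 2021.
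\bibitem{Yan} D. Yan, \emph{On nondegenerate $\Z_2$-harmonic $1$-forms with shrinking branching sets}, arXiv:2510.07678.
\bibitem{ZhSh} A.V. Zhiber and A.B. Shabat, \emph{Klein--Gordon equations with a nontrivial group}, Soviet Phys. Dokl. 24 (1979).
\end{thebibliography}
\end{document}
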